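\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Sharp Uniqueness Thresholds for Geometric BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how integrable the terminal condition $X$ of a geometric BSDE must be for the equation to be well posed. For convex drivers of growth $\beta y|\ln y|+\gamma|z|+\delta|z|^2/y$, the critical Lebesgue exponent is $(2\delta+1)e^{\beta T}$, and it is attained precisely when $\gamma=0$. Without convexity, uniqueness can fail although all moments are finite. This gives a negative answer to a question of Fan, Hu and Tang on quadratic BSDEs. For non-negative drivers that depend on $z$ only and have a Lipschitz gradient, we compute the exact uniqueness thresholds in the two scales $\E[X^p]$ and $\E[\exp(X^\ell)]$. Moments of the second kind, for $X$ and $1/X$, restore uniqueness for general locally Lipschitz drivers. We also show that strong convexity cannot be weakened to convexity in the critical uniqueness theorem of Delbaen, Hu and Richou.
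\\[2mm]
\noindent\textbf{OR/MS Classification:} Probability: Diffusion; Decision analysis: Risk.
\end{abstract}

\section{Introduction}
Returns compound, so a criterion that evaluates them over time has multiplicative dynamics. Laeven, Rosazza Gianin and Zullino \cite{LRZ} model such criteria by the geometric BSDE (GBSDE)
\begin{equation}\label{eq:G}
Y_t=X+\int_t^TY_s\tilde f(s,Y_s,Z_s)\,ds-\int_t^TY_sZ_s\,dW_s,\qquad X>0.
\end{equation}
This equation has two equivalent forms. If $YZ$ is renamed $Z$, it becomes
\begin{equation}\label{eq:L}
Y_t=X+\int_t^Tg(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,
\end{equation}
where $g(t,y,z)=y\tilde f(t,y,z/y)$ typically has logarithmic and singular quadratic (LN-Q) growth. Alternatively, $R=\ln Y$ solves the quadratic BSDE
\begin{equation}\label{eq:Q}
R_t=\ln X+\int_t^Tf(s,R_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\qquad f(t,x,z):=\tilde f(t,e^x,z)+\tfrac12|z|^2.
\end{equation}

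The existence and uniqueness theorem of \cite{LRZ} concerns jointly convex drivers with $0\le g\le\alpha y+\beta y|\ln y|+\gamma|z|+\delta|z|^2/y$. It requires
\begin{equation}\label{eq:old}
X\in L^{p(2\delta+1)(e^{(\alpha+\beta)T}+1)}\quad\text{for some }p>\max\{1,2/(2\delta+1)\}.
\end{equation}
Without the logarithmic term, uniqueness was proved in \cite{BT} for bounded $X$, and in \cite{WJ} for $X$ with a moment of order above $4(\delta+1)$. Zheng \cite{Z} relaxes convexity to a $\theta$-domination condition. Two questions remain: which integrability is really needed, and is a hypothesis of convex type needed at all?

The second question is well known in the form \eqref{eq:Q}. For bounded terminal values, a local Lipschitz condition gives uniqueness \cite{K,HIM}. For unbounded ones, uniqueness is known for convex drivers \cite{BH08,DHR11}, and at the critical exponential moment for strongly convex drivers \cite{DHR15}. Later results cover perturbations of convex drivers and extended convexity \cite{FHT20,WZF}, or terminal values that are regular functionals of a diffusion \cite{BR}. Among their open problems, Fan, Hu and Tang \cite[Section~5]{FHT} ask whether, for a driver that is neither convex nor concave, the solution with exponential moments of all orders is unique. The examples of non-uniqueness known to us involve solutions outside this class \cite{AIP,FMW} or superquadratic drivers \cite{DHB}.

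\medskip
\noindent\textbf{Main results.}
Theorem~\ref{th:main} replaces the exponent in \eqref{eq:old} by any exponent above
\[
r:=(2\delta+1)e^{\beta T},
\]
and by $r$ itself if $\gamma=0$. No other exponent works (Proposition~\ref{prop:opt}). The solution depends on $X$ in a locally Lipschitz way.

We then remove convexity. Let $\tilde f\ge0$ depend on $z$ only and have a Lipschitz gradient. The tangent planes of $f$ at infinity determine two explicit numbers $p^*$ and $\ell^*$, see \eqref{eq:thresholds}, with the following meaning (Theorems~\ref{th:poly} and~\ref{th:exp}).
\begin{itemize}
\item The condition $\E[X^p]<\infty$ guarantees uniqueness if $p>p^*$, and does not if $p<p^*$.
\item For $X$ bounded away from zero, the condition $\E[\exp(X^\ell)]<\infty$ guarantees uniqueness if $\ell>\ell^*$, and does not if $\ell<\ell^*$.
\end{itemize}
There are smooth drivers with $\ell^*>0$, so the question of \cite{FHT} has a negative answer (Example~\ref{ex:sin}). On the positive side, Theorem~\ref{th:lip} proves uniqueness for random, locally Lipschitz drivers with no structural condition, when $\ln X$ has suitable double exponential moments. Example~\ref{ex:crit} shows that uniqueness can fail at $p=p^*$ even for convex $f$. We do not decide the case $\ell=\ell^*$.

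Several tools are borrowed. Section~\ref{sec:LNQ} combines the time-dependent exponent of \cite{BH06}, the $\theta$-difference of \cite{BH08} and the domination method of \cite{B20}. Existence at the exponent $r$ for $\gamma=0$ is already in \cite{LRZ}. Theorem~\ref{th:lip} uses linearization as in \cite{HIM} and the entropy inequality as in \cite{DHR11}. Brownian hitting times also underlie the examples of \cite{AIP,FMW}.

\medskip
\noindent\textbf{Applications.}
The sharp exponent carries over to two-driver BSDEs and to the portfolio problem of \cite{LRZ}. We also obtain dynamic return risk measures on $L^p$ from non-convex drivers.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:LNQ} treats \eqref{eq:L}, Section~\ref{sec:nc} treats GBSDEs without convexity, and Section~\ref{sec:app} gives the applications. The appendix contains the quoted results and two auxiliary proofs.

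\section{Preliminaries}\label{sec:prel}
Let $W$ be an $n$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\F_t)$. We write $\R_+=(0,\infty)$, and $L^p_+$ for the strictly positive elements of $L^p(\F_T)$. Drivers are predictable in $(\omega,t)$ and continuous in the other variables. Conditions on them hold $d\PP\times dt$-a.e., simultaneously in those variables.

A \emph{solution} is a pair $(Y,Z)$, with $Y$ continuous and adapted and $Z$ predictable, for which all integrals in the equation exist and the equation holds. For \eqref{eq:G} and \eqref{eq:L}, we always require $Y>0$. By It\^o's formula, the solutions to \eqref{eq:G}, \eqref{eq:L} and \eqref{eq:Q} correspond one-to-one. Since $Y$ determines $Z$, uniqueness need only be proved for $Y$.

The spaces $\HH^p$ and $\mathcal M^p$ are defined by $\sup_t|Y_t|\in L^p$ and $(\int_0^T|Z_t|^2dt)^{1/2}\in L^p$, respectively. We let $\mathcal E$ be the set of positive processes with $Y,1/Y\in\HH^p$ for every $p$. Equivalently, $\sup_t|\ln Y_t|$ has all exponential moments. A process is of class (D) if its values at stopping times are uniformly integrable. The constant $C$ may change from line to line.

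\section{Main Results on LN-Q BSDEs}\label{sec:LNQ}
\subsection{Assumptions}
Fix $\alpha,\beta,\gamma\ge0$ and $\delta>0$, let $r=(2\delta+1)e^{\beta T}$, and put
\[
h(y,z):=\alpha(y\vee1)+\beta y\ln^+y+\gamma|z|+\delta|z|^2/y.
\]
We use the following conditions on $g$.
\begin{itemize}
\item[(A)] $0\le g\le h$.
\item[(S)] If $w,w'\in\R_+\times\R^n$, $K\ge1$ and $w_K:=w'+K(w-w')\in\R_+\times\R^n$, then
\[
Kg(t,w)-(K-1)g(t,w')\le h(w_K).
\]
\end{itemize}
Condition (S) says that prolonged secants of $g$ stay below $h$. It is a $\theta$-domination condition in the sense of \cite{FH,Z}.

\begin{lemma}\label{lem:tan}
Condition (S) holds if $g\le h$ and $g(t,\cdot)$ is convex. It also holds if $g(t,\cdot)$ is $C^1$ and each of its tangent planes lies below $h$ on $\R_+\times\R^n$.
\end{lemma}

Call $q$ \emph{admissible} if $q>r$, or if $q=r$ and $\gamma=0$. For such $q$, set $q(t):=qe^{-\beta(T-t)}$. Let $\D^q$ be the set of positive processes for which $(Y_t^{q(t)})_t$ is of class (D); it contains all positive processes in $\HH^q$. We have $q(0)\ge2\delta+1$, with strict inequality if $\gamma>0$. Hence Young's inequality gives $a\ge0$ with
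\begin{equation}\label{eq:hbar}
h(y,z)\le\bar h(t,y,z):=a(y\vee1)+\beta y\ln^+y+\frac{q(t)-1}{2}\,\frac{|z|^2}{y}.
\end{equation}
For $\xi\in L^q$, define
\[
\psi(t):=\exp\Big(a\int_t^Tq(s)ds\Big),\qquad M_t:=\E[(\xi\vee1)^q\,|\,\F_t],\qquad\Gamma_t(\xi):=(\psi(t)M_t)^{1/q(t)}.
\]
Then $\Gamma(\xi)\in\D^q$. Since $M\ge1$, Doob's weak-type inequality gives
\begin{equation}\label{eq:Gam}
\Gamma_t(\xi)\le CM_t^{1/q(0)},\qquad\big\|\sup_t\Gamma_t(\xi)\big\|_s\le C_s\|\xi\vee1\|_q^{q/q(0)}\quad\text{for }s<q(0).
\end{equation}

\subsection{Existence, regularity and uniqueness}
\begin{theorem}\label{th:main}
Assume (A) and (S), let $q$ be admissible, and let $X\in L^q_+$. Then \eqref{eq:L} has exactly one solution with $Y\in\D^q$. It is the smallest of all solutions, and $\E[X|\F_t]\le Y_t\le\Gamma_t(X)$. Moreover, $(Y,Z)\in\HH^s\times\mathcal M^s$ for $1<s<qe^{-\beta T}$, and also for $s=qe^{-\beta T}$ if $q>r$.
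\end{theorem}
The proof uses an a priori bound and a comparison principle. Both hold verbatim on any interval $[t_0,T]$.

\begin{lemma}\label{lem:apriori}
Let $q$ be admissible and let $dP_t=-G_tdt+V_tdW_t$, where $G\le h(P,V)$ on $\{P>1\}$. If $P\vee1\in\D^q$, then $P_t\le\Gamma_t(P_T)$.
\end{lemma}
\begin{proof}
By Tanaka's formula, $d(P\vee1)$ equals $1_{\{P>1\}}dP$ plus the differential of a non-decreasing process. Put $\Phi_t:=(P_t\vee1)^{q(t)}/\psi(t)$. Since $q'(t)=\beta q(t)$, the finite-variation part of $d\Phi_t$ is at least
\begin{equation}\label{eq:ito}
q(t)\Phi_t\Big[a+\beta\ln(P_t\vee1)+1_{\{P_t>1\}}\Big(\frac{q(t)-1}{2}\frac{|V_t|^2}{P_t^2}-\frac{G_t}{P_t}\Big)\Big]dt.
\end{equation}
This is non-negative by \eqref{eq:hbar}. Thus $\Phi$ is a local submartingale of class (D), and $\Phi_t\le\E[\Phi_T|\F_t]$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $q$ be admissible. Let $(Y,Z)$ and $(Y',Z')$ solve \eqref{eq:L} with parameters $(X,g)$ and $(X',g')$, where $Y\in\D^q$. Suppose that $g$ satisfies (S) and $g\le g'$ along $(Y',Z')$, or that $g'$ satisfies (S) and $g\le g'$ along $(Y,Z)$. Then
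\begin{equation}\label{eq:comp}
Y_t-Y'_t\le K^{-1}\Gamma_t\big(X+K(X-X')^+\big)\qquad\text{for all }K\ge1.
\end{equation}
In particular, $X\le X'$ implies $Y\le Y'$.
\end{proposition}
\begin{proof}
Let $P:=Y'+K(Y-Y')$ and $V:=Z'+K(Z-Z')$. Then $dP=-G\,dt+V\,dW$ with $G=Kg(t,Y,Z)-(K-1)g'(t,Y',Z')$. In either case, (S) gives $G\le h(P,V)$ on $\{P>0\}$. Since $P\le KY$, we have $P\vee1\in\D^q$. Also, $K(Y-Y')\le P$ and $P_T\le X+K(X-X')^+$. Lemma~\ref{lem:apriori} yields \eqref{eq:comp}. If $X\le X'$, let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The process $Y^1_t:=\E[X|\F_t]$ solves \eqref{eq:L} with parameters $(X,0)$. The process $Y^2:=\Gamma(X)\ge1$ solves it with parameters $(X\vee1,\bar h)$, as follows from It\^o's formula because $(Y^2_t)^{q(t)}/\psi(t)$ is a martingale. By Jensen's inequality, $Y^1\le Y^2$. Passing to logarithms replaces a driver $g$ by $e^{-x}g(t,e^x,e^xz)+\frac12|z|^2$. This preserves the order $0\le g\le\bar h$, and the new drivers lie between $0$ and $a(1\vee e^{-x})+\beta x^++\frac q2|z|^2$. Lemma~\ref{lem:dom} therefore gives a solution with $Y^1\le Y\le Y^2$, so that $Y\in\D^q$. Minimality and uniqueness follow from Proposition~\ref{prop:comp}.

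By \eqref{eq:Gam}, $Y\in\HH^s$ for $s<q(0)$. If $q>r$, choose $\hat q\in(r,q)$. By minimality, the exponents $q$ and $\hat q$ give the same solution. Hence $Y_t\le C\,\E[(X\vee1)^{\hat q}|\F_t]^{e^{\beta T}/\hat q}$, and Doob's inequality in $L^{q/\hat q}$ gives $Y\in\HH^{q(0)}$.

Finally, $I_t:=\int_0^tg(u,Y_u,Z_u)du$ is non-decreasing and $Y+I$ is a positive local martingale. Thus $\E[I_T-I_\tau|\F_\tau]\le Y_\tau$ for all stopping times $\tau$. Lemma~\ref{lem:garsia} gives $\|I_T\|_s\le s\|\sup_tY_t\|_s$. The Burkholder--Davis--Gundy inequality, applied to $\int Z\,dW=Y-Y_0+I$, gives $Z\in\mathcal M^s$.
\end{proof}

\begin{remark}
The drivers in the uniqueness theorem of \cite{LRZ} satisfy (A) and (S) after $\alpha$ is enlarged, since $y|\ln y|\le y\ln^+y+1$ and bounded random coefficients can be replaced by their suprema. The exponent in \eqref{eq:old} exceeds both $r$ and $2e^{\beta T}$, so we recover $Z\in\mathcal M^2$.

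The factor $e^{-\beta T}$ in the regularity of $Y$ is unavoidable. If $g=\beta y\ln^+y$ and $X\ge1$ is $\F_{t_0}$-measurable, then $Y_t=X^{e^{\beta(T-t)}}$ for $t\ge t_0$, and $t_0>0$ is arbitrary. For $\beta>0$, the statement in \cite{LRZ} that $\sup_tY_t$ has the same integrability as $X$ needs this correction.
\end{remark}

\subsection{Stability and optimality}
\begin{corollary}
In the setting of Theorem~\ref{th:main}, let $Y,Y'$ correspond to $X,X'\in L^q_+$ with $\|X\|_q,\|X'\|_q\le\rho$. For $s<qe^{-\beta T}$,
\[
\big\|\sup_t|Y_t-Y'_t|\big\|_s\le C_{s,\rho}\|X-X'\|_q.
\]
\end{corollary}
\begin{proof}
For $X\ne X'$, take $K=1\vee\|X-X'\|_q^{-1}$ in \eqref{eq:comp} and use \eqref{eq:Gam}. Then exchange $X$ and $X'$.
\end{proof}

\begin{proposition}\label{prop:opt}
Let $g(y,z)=\beta y\ln^+y+\gamma|z|+\delta|z|^2/y$, which is convex and satisfies (A). If $q\ge1$ is not admissible, then \eqref{eq:L} has no solution for some $X\in L^q_+$.
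\end{proposition}

\section{GBSDEs without Convexity}\label{sec:nc}
\subsection{Assumptions and statements}
The exact thresholds are obtained under the following condition.
\begin{itemize}
\item[(F)] $\tilde f:\R^n\to[0,\infty)$ is deterministic, depends on $z$ only, and has a Lipschitz gradient.
\end{itemize}
Then $f=\tilde f+\frac12|z|^2\ge\frac12|z|^2$. Let $\kappa$ be the Lipschitz constant of $\nabla f$, and put
\[
m(z):=z\cdot\nabla f(z)-f(z),\qquad m_\pm:=\limsup_{|z|\to\infty}\frac{\pm m(z)}{|z|^2}.
\]
Thus $-m(z)$ is the height at the origin of the tangent plane at $z$. Both limits are finite. Also $m_+\ge\frac12$, because for a unit vector $e$ the function $\rho\mapsto f(\rho e)/\rho\ge\rho/2$ has derivative $m(\rho e)/\rho^2$. Define
\begin{equation}\label{eq:thresholds}
p^*:=\begin{cases}\displaystyle\limsup_{|z|\to\infty}\frac{|\nabla f(z)|^2}{2m(z)}&\text{if }m_-<0,\\[2mm]\infty&\text{if }m_-\ge0,\end{cases}
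\qquad
\ell^*:=\begin{cases}0&\text{if }m_-\le0,\\[1mm]\displaystyle\frac{2m_+m_-}{m_++m_-}&\text{if }m_->0.\end{cases}
\end{equation}
If $q>p^*$, then $f\le z\cdot\nabla f-|\nabla f|^2/(2q)\le\frac q2|z|^2$ for large $|z|$. Hence $p^*\ge2\limsup f(z)/|z|^2\ge1$.

\begin{theorem}\label{th:poly}
Assume (F) and let $p>1$.

(i) If $p>p^*$, then for every $X\in L^p_+$ the GBSDE \eqref{eq:G} has exactly one solution with $Y\in\HH^p$. This solution is non-decreasing in $X$.

(ii) If $p<p^*$, then for some $X\in L^p_+$ it has two different solutions with $Y\in\HH^p$.
\end{theorem}

\begin{theorem}\label{th:exp}
Assume (F) and let $\ell>0$.

(i) If $\ell>\ell^*$, $X$ is bounded away from zero and $\E[\exp(X^\ell)]<\infty$, then \eqref{eq:G} has exactly one solution with $Y\in\mathcal E$.

(ii) If $\ell<\ell^*$, there is $X\ge1$ with $\E[\exp(X^\ell)]<\infty$ for which \eqref{eq:G} has a continuum of solutions with $Y\in\mathcal E$. They satisfy $Y\ge1$ and $\E[\exp(\sup_tY_t^\ell)]<\infty$, and $\int_0^T|Z_t|^2dt$ has an exponential moment.
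\end{theorem}

Theorem~\ref{th:exp}~(i) is a special case of a result for random drivers of arbitrary sign. Consider the following conditions on the driver $f$ in \eqref{eq:Q}.
\begin{itemize}
\item[(L)] $f(\cdot,0,0)$ is bounded, and for constants $\beta\ge0$ and $\eta>0$,
\[
|f(t,x,z)-f(t,x',z')|\le\beta|x-x'|+\eta(1+|z|+|z'|)|z-z'|.
\]
\item[(L$'$)] (L) holds, $f$ is $C^1$ in $z$, and $\pm(z\cdot\nabla_zf-f)\le\mu_\pm|z|^2+C(1+|x|)$ for constants $\mu_\pm>0$.
\end{itemize}

\begin{theorem}\label{th:lip}
Assume (L$'$), or assume (L) and put $\mu_\pm:=3\eta$. Let $\Lambda:=2\mu_+\mu_-/(\mu_++\mu_-)$. Suppose that, for some $\ell_\pm>0$,
\begin{equation}\label{eq:dexp}
\E\big[\exp(X^{\ell_+})+\exp(X^{-\ell_-})\big]<\infty\quad\text{and}\quad\theta:=\Lambda e^{\beta T}\Big(\frac1{\ell_+}+\frac1{\ell_-}\Big)<1.
\end{equation}
Then \eqref{eq:G} has exactly one solution with $Y\in\mathcal E$. If $X\le X'$ both satisfy \eqref{eq:dexp}, then $Y\le Y'$.
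\end{theorem}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem~\ref{th:poly}~(i)]
We apply Theorem~\ref{th:main} to a small power of $Y$. Choose $p^*<q_0<q<p$ and write $b=\nabla f(z)$. For large $|z|$ we have $m(z)\ge|b|^2/(2q_0)$. Then $z\cdot b\ge f(z)\ge\frac12|z|^2$, so $|z|\le2|b|$. Consequently, for a small enough $\eps\in(0,1)$ and all large $|z|$,
\[
J(z):=\frac\eps2|z|^2+\frac{|b-\eps z|^2}{2(q-\eps)}-m(z)\le\Big(2\eps+\frac{(1+2\eps)^2}{2(q-\eps)}-\frac1{2q_0}\Big)|b|^2\le0.
\]
Thus $J$ is bounded above on $\R^n$.

The pair $(Y,Z)$ solves \eqref{eq:G} if and only if $(Y^\eps,\eps Y^\eps Z)$ solves \eqref{eq:L} with terminal condition $X^\eps$ and driver
\[
g(y,v):=yF(v/y),\qquad F(\zeta):=\eps f(\zeta/\eps)-\tfrac12|\zeta|^2\ge0.
\]
Put $\delta:=(q-\eps)/(2\eps)$. The tangent plane of $g$ at a point with $v/y=\eps z$ takes at $(y',v')$ the value
\[
\eps y'\Big(\frac\eps2|z|^2-m(z)\Big)+(b-\eps z)\cdot v'\le\eps J(z)\,y'+\delta|v'|^2/y',
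\]
by Young's inequality. By Lemma~\ref{lem:tan}, (A) and (S) hold with $\beta=\gamma=0$ and $r=q/\eps$. Theorem~\ref{th:main} and Proposition~\ref{prop:comp}, with the exponent $p/\eps>r$, give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lip}]
Existence follows from Lemma~\ref{lem:BH}. Let $(R,Z)$ and $(R',Z')$ solve \eqref{eq:Q} for $X\le X'$, with $Y=e^R$ and $Y'=e^{R'}$ in $\mathcal E$. It suffices to show that $\Delta:=R-R'\le0$. Put $V:=Z-Z'$.

\emph{Step 1: Tails.} By (L), both $Y$ and $1/Y$ satisfy the hypotheses of Lemma~\ref{lem:apriori} with the same $\beta$, with $\gamma=0$, with suitable $\alpha,\delta$, and with $q=r$. Hence $Y_t\le CM_t^{e^{\beta T}/r}$, where $M_t=\E[(X\vee1)^r|\F_t]$. For large $x_0$, the function $\Psi(x):=\exp((x\vee x_0)^{\ell_+/r})$ is convex and non-decreasing. Doob's inequality for the submartingale $\Psi(M)$ gives, for some $c>0$,
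\[
\PP\big(\sup_tY_t\ge y\big)\le C\exp\big(-cy^{\ell_+e^{-\beta T}}\big).
\]
The same argument applies to $Y'$, and to $1/Y$ and $1/Y'$ with $\ell_-$ in place of $\ell_+$.

Let $N$ be an integer so large that $R_0$ and $R'_0$ are interior to
\[
I:=[-Ne^{\beta T}/\ell_-,\;Ne^{\beta T}/\ell_+].
\]
Its length satisfies $\Lambda|I|=\theta N$. Let $\sigma$ be the first time at which $R$ or $R'$ reaches $\partial I$, or $\int_0^\cdot(|Z|^2+|Z'|^2)ds$ reaches $j$, capped at $T$. For $j=j(N)$ large enough,
\begin{equation}\label{eq:tail}
\PP(\sigma<T)\le C\exp(-ce^N).
\end{equation}
No constant below depends on $N$ or $j$.

\emph{Step 2: Linearization.} Write $f(s,R,Z)-f(s,R',Z')=a\Delta+b\cdot V$ with $|a|\le\beta$. Here we take
\[
b:=\int_0^1\nabla_zf(s,R,Z-uV)\,du\quad\text{under (L$'$)},\qquad b:=\frac{f(s,R,Z)-f(s,R,Z')}{|V|^2}\,V1_{\{V\ne0\}}\quad\text{otherwise}.
\]
In both cases $|b|\le\eta(1+2|Z|+2|V|)$. For each $\eps>0$, the process $D:=b\cdot Z-f(s,R,Z)$ satisfies
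\begin{equation}\label{eq:D}
\pm D\le(\mu_\pm+\eps)|Z|^2+C_\eps(1+|R|+|V|^2).
\end{equation}
Under (L) alone, this follows from the bound on $b$ and from $|f|\le C+\beta|R|+\eta(1+|Z|)|Z|$. Under (L$'$), it follows because $D$ differs from the average over $u$ of $(z\cdot\nabla_zf-f)(s,R,Z-uV)$ by at most $C(1+|Z|+|V|)|V|$. As $\theta<1$ is a strict inequality, we may enlarge $\mu_\pm$ slightly and drop $\eps$ from \eqref{eq:D}.

Fix $t$. In the rest of the proof, integrals run over $(t\wedge\sigma,\sigma]$. Since $\int|b|^2ds$ is bounded, $\exp(\int b\,dW-\frac12\int|b|^2ds)$ is the density of a probability $\Q$, which agrees with $\PP$ on $\F_{t\wedge\sigma}$. On this interval, with $W^\Q$ the $\Q$-Brownian motion given by Girsanov's theorem,
\[
d\Delta=-a\Delta\,ds+V\,dW^\Q,\qquad dR=D\,ds+Z\,dW^\Q.
\]
Here $|\Delta|\le|I|\le CN$, and $\Delta_T\le0$. It\^o's formula for $e^{\int a}\Delta$ and for $\Delta^2$ gives
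\begin{equation}\label{eq:lin}
\E[\Delta_{t\wedge\sigma}^+]\le CN\,\Q(\sigma<T),\qquad\E_\Q\int|V|^2ds\le CN^2.
\end{equation}

\emph{Step 3: Entropy.} Choose $x_*\in I$ with $2\mu_-(\max I-x_*)=2\mu_+(x_*-\min I)$. The common value is $\Lambda|I|=\theta N$. Define $\phi\in C^2(I)$, up to a constant, by
\[
\phi'(x):=\frac{e^{2\mu_-(x-x_*)}-1}{\mu_-}\quad(x\ge x_*),\qquad\phi'(x):=\frac{1-e^{2\mu_+(x_*-x)}}{\mu_+}\quad(x\le x_*).
\]
Then $\frac12\phi''-\mu_-\phi'=1$ where $\phi'\ge0$, and $\frac12\phi''+\mu_+\phi'=1$ where $\phi'\le0$. Also, $|\phi'|\le Ce^{\theta N}$. By \eqref{eq:D}, the $\Q$-drift of $\phi(R)$ is at least $|Z|^2-Ce^{\theta N}(N+|V|^2)$. The oscillation of $\phi$ is at most $CNe^{\theta N}$, so \eqref{eq:lin} gives $\E_\Q\int|Z|^2ds\le CN^2e^{\theta N}$. Therefore
\[
H:=\E_\Q\Big[\ln\frac{d\Q}{d\PP}\Big]=\frac12\E_\Q\int|b|^2ds\le CN^2e^{\theta N}.
\]
Apply the entropy inequality $\E_\Q[\chi]\le H+\ln\E[e^\chi]$ to $\chi=ce^N1_{\{\sigma<T\}}$. By \eqref{eq:tail}, we get $ce^N\Q(\sigma<T)\le H+C$. Hence
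\[
\E[\Delta_{t\wedge\sigma}^+]\le CN^3e^{(\theta-1)N}\longrightarrow0.
\]
By \eqref{eq:tail} and the Borel--Cantelli lemma, almost surely $\sigma=T$ for all large $N$. Fatou's lemma gives $\Delta_t\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}~(i)]
Condition (L$'$) holds with $\beta=0$ and any $\mu_\pm>\max\{m_\pm,0\}$. We can thus arrange that $\Lambda<\ell$. Then \eqref{eq:dexp} holds with $\ell_+=\ell$ and $\ell_-$ large.
\end{proof}

\subsection{Non-uniqueness}
We construct solutions to \eqref{eq:Q} forward in time, from different initial values, and make them meet before $T$. Given an unbounded set $E\subset\R^n$, a \emph{fast selection} from $E$ is a deterministic function $z:[0,T)\to E$ that is a step function on each compact subinterval and satisfies $|z(t)|^2\ge1/(T-t)$. Such a function clearly exists.

\begin{lemma}\label{lem:clock}
Let $\sigma\le\tau\le T$ be stopping times with $\sigma<T$, and let $q,c>0$. Suppose that on $[\sigma,\tau)$ we have $dP=-G\,dt+V\,dW$, with coefficients that are bounded on $[0,t]$ for each $t<T$, and that there
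\[
G\ge\tfrac q2|V|^2+c|Z|^2,\qquad|Z_t|^2\ge1/(T-t).
\]
If the paths of $P$ are bounded below on $[\sigma,\tau)$, then $\tau<T$ a.s., and $\exp\big(q(P_t-P_\sigma)+qc\int_\sigma^t|Z_s|^2ds\big)$ is a supermartingale on $[\sigma,\tau]$.
\end{lemma}
\begin{proof}
The exponential, stopped at $\tau$, is a positive local supermartingale on $[\sigma,T)$ starting from $1$. It is therefore a supermartingale with a.s.\ bounded paths. On $\{\tau=T\}$ it would tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp}~(ii)]
Here $m_->0$. The idea is to confine one solution to a slowly widening strip, and to dominate its distance to the other solutions by a function that is negative on the boundary of the strip.

\emph{Step 1: A barrier.} Choose $\lambda_\pm\in(0,2m_\pm)$ and $\ell'$ such that $\ell<\ell'<\lambda:=\lambda_+\lambda_-/(\lambda_++\lambda_-)$. Choose $\eps>0$ such that $\nu_\pm:=(1+\kappa\eps)\lambda_\pm/2<m_\pm$. The sets
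\[
E_\pm:=\{z:|z|\ge1,\ \pm m(z)\ge\nu_\pm|z|^2\}
\]
are unbounded. Let $\bar m:=\sup_{|z|\ge1}|m(z)|/|z|^2$ and $C_0:=2\max_\pm\lambda_\pm(\bar m+\nu_\pm)$. For $s_0>1$ and $s\ge0$, define
\begin{gather*}
w(s):=\frac{\ln(s+s_0)}{\ell'},\qquad k(s):=1-C_0\int_s^\infty e^{-\lambda w(v)}dv,\\
A_+:=e^{-\lambda_+x},\qquad A_-:=e^{\lambda_-(x-w(s))},\qquad u(s,x):=\eps\big(k(s)-A_+-A_-\big).
\end{gather*}
The integral converges because $\lambda>\ell'$. At $s=0$ and $x=x_0:=\lambda w(0)/\lambda_+$, we have $A_+=A_-=s_0^{-\lambda/\ell'}$. Fix $s_0$ so large that $u_0:=u(0,x_0)>0$.

On the strip $\mathcal O:=\{(s,x):0\le x\le w(s)\}$ we have $A_\pm\le1$ and $u\le\eps$, and $u_x$ is bounded. On its two edges, $u<0$. Since $A_+^{1/\lambda_+}A_-^{1/\lambda_-}=e^{-w}$, we also have $\min\{A_+,A_-\}\le e^{-\lambda w}$.

We claim that, for either choice of sign, if $(s,x)\in\mathcal O$, $z\in E_\pm$ and $A_\mp\le2A_\pm$, then
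\begin{equation}\label{eq:key}
\big(u_s+\tfrac12u_{xx}\big)|z|^2+f\big((1+u_x)z\big)-(1+u_x)f(z)\ge0.
\end{equation}
By Taylor's formula, the last two terms add up to at least $u_xm(z)-\frac\kappa2u_x^2|z|^2$. Moreover,
\[
u_s\ge\eps k',\qquad u_x=\eps(\lambda_+A_+-\lambda_-A_-),\qquad u_{xx}=-\eps(\lambda_+^2A_++\lambda_-^2A_-),\qquad u_x^2\le-\eps u_{xx}.
\]
With $\mu:=m(z)/|z|^2$, the left-hand side of \eqref{eq:key} is therefore at least $\eps|z|^2$ times
\[
k'+\lambda_+A_+(\mu-\nu_+)+\lambda_-A_-(-\mu-\nu_-).
\]
The term containing $A_\pm$ is non-negative because $z\in E_\pm$. The term containing $A_\mp$ is at least $-\frac12C_0A_\mp\ge-C_0\min\{A_+,A_-\}\ge-k'$. This proves \eqref{eq:key}.

\emph{Step 2: The first solution.} Let $z^\pm$ be fast selections from $E_\pm$. Starting from $(S_0,R_0)=(0,x_0)$, let
\[
dS_t=|Z_t|^2dt,\qquad dR_t=-f(Z_t)dt+Z_tdW_t,
\]
and evaluate $A_\pm$ at $(S_t,R_t)$. Take $Z_t=z^+(t)$ until $A_-=2A_+$, then $Z_t=z^-(t)$ until $A_+=2A_-$, and so on. This defines predictable $Z$ by explicit integration between stopping times. The switching times do not accumulate before $T$. Indeed, $Z$ is bounded on each $[0,t]$ with $t<T$, so $(S,R)$ would converge at an accumulation point, whereas $A_+/A_-$ would oscillate between $\frac12$ and $2$.

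Let $\rho$ be the first time at which $(S,R)$ reaches an edge of $\mathcal O$, with $\rho=T$ if there is none. Before $\rho$ we have $R\ge0$ and $f(Z)\ge\frac12|Z|^2$. Lemma~\ref{lem:clock}, with $q=\frac12$ and $c=\frac14$, gives
\begin{equation}\label{eq:S}
\rho<T\ \text{ a.s.},\qquad\E[e^{S_\rho/8}]\le e^{x_0/2}.
\end{equation}
Redefine $Z:=0$ after $\rho$. Then $Z$ is pathwise bounded, and $R$ is defined on all of $[0,T]$.

\emph{Step 3: The other solutions.} For $d\in(0,u_0]$, let $Z^d:=(1+u_x(S,R))Z$ and
\[
\Delta^d_t:=d-\int_0^t\big(f(Z^d_s)-f(Z_s)\big)ds+\int_0^t(Z^d_s-Z_s)\,dW_s,
\]
up to the first zero $\tau_d$ of $\Delta^d$. After $\tau_d$, put $Z^d:=Z$ and $\Delta^d:=0$. On $[0,\tau_d\wedge\rho]$, the process $u(S,R)-\Delta^d$ has no martingale part, and its drift is the left-hand side of \eqref{eq:key} at $(S,R,Z)$. The switching rule ensures that \eqref{eq:key} applies. Hence $\Delta^d\le u(S,R)\le\eps$ on this interval. Since $u(S_\rho,R_\rho)<0$, it follows that $\tau_d<\rho<T$.

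Put $R^d:=R+\Delta^d+f(0)T$. The pairs $(R^d,Z^d)$ solve \eqref{eq:Q} with the same terminal value $\ln X:=R_T+f(0)T$, and their initial values are different. They satisfy
\[
0\le R^d\le w(S_\rho)+\eps+f(0)T,\qquad\int_0^T|Z^d_t|^2dt\le CS_\rho.
\]
Thus $Y^d:=e^{R^d}\ge1$ and $\sup_t(Y^d_t)^\ell\le C(S_\rho+s_0)^{\ell/\ell'}$. As $\ell<\ell'$, all the stated moment bounds follow from \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poly}~(ii)]
\emph{Step 1: Choice of coefficients.} Fix $q\in(p,p^*)$. For some $c>0$, the set
\[
E:=\big\{z:\ |z|^2\ge1+6f(0),\ \ |\nabla f(z)|^2/(2q)-m(z)\ge2c|z|^2\big\}
\]
is unbounded. This is clear if $m_->0$. If $m_-\le0$, take $q'\in(q,p^*)$. The identity $z\cdot\nabla f=f+m$ gives $|\nabla f(z)|\ge|z|/3$ for large $|z|$. Hence, by the definitions of $p^*$ and $m_-$, we have $m\le|\nabla f|^2/(2q')$ along an unbounded sequence, and the claim follows.

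Let $z=z(t)$ be a fast selection from $E$, and put $\zeta:=\nabla f(z)/q$. Since $|\zeta|\le C|z|$, we can fix $K\ge1$ with $\kappa|\zeta-z|^2\le2Kc|z|^2$ for all $t$. Let
\[
dR=-f(Z)dt+Z\,dW,\qquad dR'=-f(Z')dt+Z'dW,\qquad R_0=1-K,\quad R'_0=-K.
\]
Put $\Delta:=R-R'$ and $P:=R'+K\Delta$, so that $\Delta_0=1$ and $P_0=0$. We use two regimes.

In regime I, $Z'=z$ and $Z=z+(\zeta-z)/K$. Then $dP=-G\,dt+\zeta\,dW$, where
\[
G=f(z)+K\big(f(Z)-f(z)\big)\ge f(z)+\nabla f(z)\cdot(\zeta-z)-c|z|^2\ge\tfrac q2|\zeta|^2+c|z|^2.
\]
In regime II, $Z'=0$ and $Z=z$. Then $R'$ is non-increasing, and $d\Delta=-G\,dt+z\,dW$ with $G=f(z)-f(0)\ge\frac14|z|^2+\frac1{12}|z|^2$.

\emph{Step 2: Cycles.} A cycle starts with $P\le0$ and $\Delta>0$. It runs regime I until $P\le-K$, and then regime II until $\Delta$ has increased by $1$ from its value at the start of that regime. Throughout regime II we have $P\le0$, so a new cycle can then start. The procedure ends at the first time $\tau$ at which $\Delta=0$.

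Apply Lemma~\ref{lem:clock} to $P$ in regime I, and to $\Delta$ with exponent $\frac12$ in regime II. Each regime ends before $T$. By the maximal inequality, conditionally on the past at its start, a cycle is followed by another with probability at most $e^{-1/2}$. Likewise, $P$ exceeds $x>0$ during a cycle with conditional probability at most $e^{-qx}$. So the number of cycles has a finite mean, $\tau<T$ a.s., and
\[
\PP\big(\sup_{t\le\tau}P_t>x\big)\le Ce^{-qx}.
\]
After $\tau$, put $Z=Z'=0$. Then $R=R'$ is non-increasing after $\tau$, and $R'\le R\le P$ before $\tau$. Since $q>p$, the processes $e^R$ and $e^{R'}$ belong to $\HH^p$. They solve \eqref{eq:G} with $X=e^{R_T}$, and $R_0\ne R'_0$.
\end{proof}

\subsection{Examples}
\begin{example}[The question of Fan, Hu and Tang]\label{ex:sin}
Let
\[
f(z)=|z|^2(2+\sin\vartheta),\qquad\vartheta=\nu\ln(1+|z|^2),\quad\nu>0.
\]
This function is smooth with a bounded Hessian, and (F) holds. We have $m(z)/|z|^2=2+\sin\vartheta+2\nu\cos\vartheta+o(1)$, so $m_\pm=\sqrt{1+4\nu^2}\pm2$.

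For $\nu^2=2$, we get $m_+=5$, $m_-=1$ and $\ell^*=5/3$. By Theorem~\ref{th:exp}~(ii), there is $\xi\ge0$ with $\E[\exp(e^\xi)]<\infty$ for which
\[
R_t=\xi+\int_t^Tf(Z_s)ds-\int_t^TZ_sdW_s
\]
has a continuum of solutions such that $\sup_t|R_t|$ has all exponential moments. This holds in every dimension $n\ge1$. In contrast, $\xi\ge0$ and $\E[\exp(e^{2\xi})]<\infty$ imply uniqueness in that class.

For $\nu^2=\frac12$, we have $m_-<0$ and hence $p^*<\infty$. This driver is not convex, since its second radial derivative is $4+3\sqrt2\cos\vartheta+o(1)$.
\end{example}

\begin{example}[The critical exponent]\label{ex:crit}
Let $n=1$, $p>1$ and $a_k:=p^{k/2}$ for $k\in\mathbb Z$. Let $f$ be even with $f(0)=0$. On $[a_k,a_{k+1}]$, let $f'$ equal $pa_k$ on the first quarter and $pa_{k+1}$ on the last quarter, and interpolate linearly in between. Then $f$ is convex, $f'$ is Lipschitz, $f(a_k)=\frac p2a_k^2$, and $\frac12z^2\le f(z)\le\frac p2z^2$. In particular, (F) holds. Since $m(z)=\sup_v\{vf'(z)-f(v)\}\ge f'(z)^2/(2p)$ and $|f'(z)|\ge|z|/2$, we have $p^*=p$. With $c:=(1-p^{-1/2})/4$,
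\[
f((1-c)a_k)=\big(\tfrac p2-cp\big)a_k^2.
\]
Let $z$ be a fast selection from $\{a_k\}$, and put $B_t:=\int_0^tz\,dW$ and $S_t:=\int_0^tz^2ds$. Stop both processes at the first zero $\tau$ of $1+B-pS$. By Lemma~\ref{lem:clock}, $\tau<T$. The processes
\[
R:=1+B-\tfrac p2S,\qquad R':=R-c(1+B-pS)
\]
solve \eqref{eq:Q} with $Z=z1_{[0,\tau]}$ and $Z'=(1-c)Z$. They have the same terminal value, $0\le R'\le R$, and $R'_0<R_0$.

On the clock $S$, the process $B$ is a Brownian motion, and $e^{p(R-1)}$ is the Girsanov density that gives it drift $p$, stopped at $\tau$. Under the new measure, $1+B-pS$ is a driftless Brownian motion and so still hits zero a.s. Hence $e^{pR}$ is a uniformly integrable martingale, and both $e^{pR}$ and $e^{pR'}$ are of class (D).

For strongly convex $f$, uniqueness in this class is the theorem of \cite{DHR15}, up to a change of sign. The example shows that convexity does not suffice there.
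\end{example}

\section{Two-Driver BSDEs and Applications}\label{sec:app}
Consider the two-driver equation of \cite{LRZ},
\begin{equation}\label{eq:2D}
Y_t=X+\int_t^Tg_1(s,Y_s,Z_s)ds-\int_t^Tg_2(s,Y_s,Z_s)dW_s.
\end{equation}

\begin{corollary}\label{cor:2D}
Suppose that $0\le g_1\le y(\alpha+\beta|\ln y|+\delta|z|^2)$ and that $|g_2|\ge ky|z|$ for some $k>0$. Suppose also that $g_2$ is bijective in $z$ with a jointly measurable inverse, and that $g(t,y,v):=g_1(t,y,g_2^{-1}(t,y,v))$ is convex in $(y,v)$. If $q\ge(2\delta/k^2+1)e^{\beta T}$ and $X\in L^q_+$, then \eqref{eq:2D} has exactly one solution with $Y\in\D^q$.
\end{corollary}
\begin{proof}
The substitution $V=g_2(\cdot,Y,Z)$ turns \eqref{eq:2D} into \eqref{eq:L} with driver $g$. This driver satisfies (A) and (S) with constants $(\alpha+\beta,\beta,0,\delta/k^2)$, so Theorem~\ref{th:main} applies. The process $Z$ is pathwise square integrable because $|Z|\le|V|/(kY)$.
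\end{proof}

\noindent\textbf{Portfolio choice.}
In \cite[Section~5]{LRZ}, a strategy $\pi$ has value $\ln(xY_0^\pi)$, where $x$ is the initial wealth. The opportunity process $Y^\pi$ solves a two-driver BSDE with the claim as terminal condition and with
\[
g(t,y,v)=y\ln(1+y)+c^\pi_ty+|v|^2/(2y),\qquad c^\pi:=\pi\cdot\theta-\tfrac12|\pi|^2\ge0,
\]
where $\theta$ is the bounded market price of risk. Here (A) and (S) hold with $\beta=1$, $\gamma=0$ and $\delta=\frac12$. Thus $Y^\pi$ exists and is unique in $\D^{2e^T}$ for every claim in $L^{2e^T}_+$, whereas \cite{LRZ} assumes moments of all orders. Since $c^\pi\le c^\theta$, Proposition~\ref{prop:comp} shows that $\pi=\theta$ remains optimal.

\medskip
\noindent\textbf{Return risk measures.}
Assume (F), $\tilde f(0)=0$ and $p>p^*$. Then $\tilde\rho_t(X):=Y_t$ is well defined and monotone on $L^p_+$ by Theorem~\ref{th:poly}. If $\chi>0$ is bounded and $\F_t$-measurable, then $\chi Y$ solves \eqref{eq:G} on $[t,T]$ with terminal condition $\chi X$. Also, $Y_{\cdot\wedge t}$ solves \eqref{eq:G} with terminal condition $Y_t$. By uniqueness, $\tilde\rho$ is positively homogeneous and time-consistent. The condition $p^*<\infty$ holds whenever $\tilde f$ is star-shaped in $z$, that is, $z\cdot\nabla\tilde f\ge\tilde f$, because then $m(z)\ge\frac12|z|^2$.

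\appendix
\section{Appendix}
\subsection{Quoted results}
\begin{lemma}[Domination; \cite{B20}, building on \cite{EH}]\label{lem:dom}
Let $f,f_1,f_2$ be drivers on $\R\times\R^n$, and let $\xi_1\le\xi\le\xi_2$. Suppose that the BSDEs with parameters $(\xi_i,f_i)$ have solutions with $R^1\le R^2$. Suppose also that, for $x\in[R^1_t,R^2_t]$ and all $z$, we have $f_1\le f\le f_2$ and $|f|\le C_t(1+|z|^2)$, where $(C_t)$ is continuous and adapted. Then the BSDE with parameters $(\xi,f)$ has a solution with $R^1\le R\le R^2$.
\end{lemma}

\begin{lemma}[\cite{BH06,BH08}]\label{lem:BH}
If $|f(t,x,z)|\le C(1+|x|+|z|^2)$ and $|\xi|$ has all exponential moments, then the BSDE with parameters $(\xi,f)$ has a solution for which $\sup_t|R_t|$ has all exponential moments.
\end{lemma}

\begin{lemma}[Garsia's lemma; {\cite[Chapter~VI]{DM}}]\label{lem:garsia}
Let $I$ be continuous, adapted and non-decreasing, with $I_0=0$, and let $\chi\ge0$. If $\E[I_T-I_\tau|\F_\tau]\le\E[\chi|\F_\tau]$ for all stopping times $\tau\le T$, then $\|I_T\|_s\le s\|\chi\|_s$ for $s\ge1$.
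\end{lemma}

\subsection{Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:tan}]
In the convex case, use $w=K^{-1}w_K+(1-K^{-1})w'$. In the second case, $g\le h$ gives (S) for $K=1$. For $K>1$, put $G(s):=g(t,w'+s(w-w'))$. The hypothesis gives $G(s)+(K-s)G'(s)\le h(w_K)$ on $[0,1]$. Hence $(G(s)-h(w_K))/(K-s)$ is non-increasing on $[0,1]$. Comparing $s=0$ and $s=1$ gives (S).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $x\in\R$, let $\sigma\ge0$ be a bounded deterministic function, and let $W^1$ be the first coordinate of $W$. Put $\zeta_t:=e^{\beta(T-t)}\sigma_t$ and
\[
R_t:=e^{\beta(T-t)}\Big(x+\int_0^t\sigma_sdW^1_s\Big)+\int_t^Te^{\beta(s-t)}\big(\gamma\zeta_s+(\delta+\tfrac12)\zeta_s^2\big)ds.
\]
Then $e^R$ belongs to every $\HH^p$, and it solves \eqref{eq:L} with the driver $\beta y\ln y+\gamma|z|+\delta|z|^2/y\le g$. Since $\ln\|e^{R_T}\|_q=x+\frac q2\int_0^T\sigma_s^2ds$,
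\[
e^{-\beta T}R_0=\ln\|e^{R_T}\|_q+\int_0^T\Big(\gamma\sigma_s-\tfrac12\big(q-re^{-\beta s}\big)\sigma_s^2\Big)ds.
\]
The last integral can be made arbitrarily large. If $q<r$, take $\sigma$ large on a short interval $[0,t_0]$ and zero elsewhere. If $q=r$ and $\gamma>0$, take $\sigma_s=\gamma/(r\beta s+\eps)$. The integrand is then at least $\gamma^2/(2(r\beta s+\eps))$, and we let $\eps\to0$.

Adjusting $x$, we find processes $R^k$ with $\|e^{R^k_T}\|_q=2^{-k}$ and $R^k_0\ge k$. Put $X:=\sum_{k\ge1}e^{R^k_T}\in L^q_+$. By Proposition~\ref{prop:comp}, applied with any admissible exponent, a solution with parameters $(X,g)$ would satisfy $Y_0\ge e^k$ for every $k$. This is impossible.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}
\bibitem{AIP} \textsc{Ankirchner, S., P. Imkeller and A. Popier} (2009). On measure solutions of backward stochastic differential equations. \textit{Stochastic Processes and Their Applications} 119, 2744--2772.
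\bibitem{B20} \textsc{Bahlali, K.} (2020). A domination method for solving unbounded quadratic BSDEs. \textit{Graduate Journal of Mathematics} 5, 20--36.
\bibitem{BT} \textsc{Bahlali, K. and L. Tangpi} (2021). BSDEs driven by $|z|^2/y$ and applications to PDEs and decision theory. arXiv:1810.05664.
\bibitem{BH06} \textsc{Briand, P. and Y. Hu} (2006). BSDE with quadratic growth and unbounded terminal value. \textit{Probability Theory and Related Fields} 136, 604--618.
\bibitem{BH08} \textsc{Briand, P. and Y. Hu} (2008). Quadratic BSDEs with convex generators and unbounded terminal conditions. \textit{Probability Theory and Related Fields} 141, 543--567.
\bibitem{BR} \textsc{Briand, P. and A. Richou} (2018). On the uniqueness of solutions to quadratic BSDEs with non-convex generators. arXiv:1801.00157.
\bibitem{DHB} \textsc{Delbaen, F., Y. Hu and X. Bao} (2011). Backward SDEs with superquadratic growth. \textit{Probability Theory and Related Fields} 150, 145--192.
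\bibitem{DHR11} \textsc{Delbaen, F., Y. Hu and A. Richou} (2011). On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions. \textit{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques} 47, 559--574.
\bibitem{DHR15} \textsc{Delbaen, F., Y. Hu and A. Richou} (2015). On the uniqueness of solutions to quadratic BSDEs with convex generators and unbounded terminal conditions: the critical case. \textit{Discrete and Continuous Dynamical Systems} 35, 5273--5283.
\bibitem{DM} \textsc{Dellacherie, C. and P.-A. Meyer} (1982). \textit{Probabilities and Potential B}. North-Holland, Amsterdam.
\bibitem{EH} \textsc{Essaky, E.~H. and M. Hassani} (2011). General existence results for reflected BSDE and BSDE. \textit{Bulletin des Sciences Math\'ematiques} 135, 442--466.
\bibitem{FH} \textsc{Fan, S. and Y. Hu} (2021). Well-posedness of scalar BSDEs with sub-quadratic generators and related PDEs. \textit{Stochastic Processes and Their Applications} 131, 21--50.
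\bibitem{FHT20} \textsc{Fan, S., Y. Hu and S. Tang} (2020). On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions. \textit{Comptes Rendus Math\'ematique} 358, 227--235.
\bibitem{FHT} \textsc{Fan, S., Y. Hu and S. Tang} (2023). 1D nonlinear backward stochastic differential equations: a unified theory and applications. arXiv:2309.06233.
\bibitem{FMW} \textsc{Frei, C., M. Mocha and N. Westray} (2012). BSDEs in utility maximization with BMO market price of risk. \textit{Stochastic Processes and Their Applications} 122, 2486--2519.
\bibitem{HIM} \textsc{Hu, Y., P. Imkeller and M. M\"uller} (2005). Utility maximization in incomplete markets. \textit{The Annals of Applied Probability} 15, 1691--1712.
\bibitem{K} \textsc{Kobylanski, M.} (2000). Backward stochastic differential equations and partial differential equations with quadratic growth. \textit{The Annals of Probability} 28, 558--602.
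\bibitem{LRZ} \textsc{Laeven, R.~J.~A., E. Rosazza Gianin and M. Zullino} (2024). Geometric BSDEs. arXiv preprint, version of August 2, 2026.
\bibitem{WJ} \textsc{Wang, W. and G. Jia} (2025). Quadratic BSDEs with singular generators and unbounded terminal conditions: theory and applications. arXiv:2503.11443.
\bibitem{WZF} \textsc{Wang, Y., Y. Zhang and S. Fan} (2024). On the uniqueness of solutions to quadratic BSDEs with non-convex generators and unbounded terminal conditions: the certain exponential moment case. arXiv:2409.13463.
\bibitem{Z} \textsc{Zheng, S.} (2024). Well-posedness of quadratic RBSDEs and BSDEs with one-sided growth restrictions. arXiv:2412.21172.
\end{thebibliography}
}
\end{document}
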